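# Crossed products of labeled graph C\*-algebras without fundamental domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates, Pask and Willis computed the crossed product of a labeled graph C\*-algebra by a free action that has a fundamental domain. We compute it for every action that is free on the alphabet, and we determine exactly when their formula holds canonically. We also prove a Morita equivalence theorem for labeled spaces with no finiteness assumptions. Finally, we show that freeness on the alphabet is optimal. Without it, even a crossed product by $\mathbb Z/2$ acting freely on the underlying graph need not be Morita equivalent to any labeled space algebra.

## 1. Introduction

### 1.1 Definitions

Groups are discrete. Groups, alphabets and the rings of sets below are countable.

A *labeled graph* is a directed graph $E$ with a surjection $\mathcal L:E^1\to\mathcal A$. A *word* is the label of a path of positive length. For $A\subseteq E^0$, let $r(A,\beta)$ be the set of ranges of paths labeled $\beta$ that start in $A$. Put
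$$r(\beta)=r(E^0,\beta),\qquad \Delta_A=\{a\in\mathcal A:r(A,a)\ne\emptyset\}.$$

A *labeled space* is a triple $\mathsf E=(E,\mathcal L,\mathcal B)$, where $\mathcal B$ is a ring of subsets of $E^0$ containing every $r(a)$, and each map $A\mapsto r(A,a)$ sends $\mathcal B$ to $\mathcal B$ and preserves intersections. These maps are then ring homomorphisms. Such triples are the weakly left-resolving normal labeled spaces of [BCP].

A set $A\in\mathcal B$ is *regular* if $0<|\Delta_B|<\infty$ for all nonempty $B\in\mathcal B$ with $B\subseteq A$. The regular sets form an ideal $\mathcal B_{\rm reg}$. The algebra $C^*(\mathsf E)$ is universal for projections $p_A$ and partial isometries $s_a$ satisfying:

- **(R1)** $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$, and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$.
- **(R2)** $p_As_a=s_ap_{r(A,a)}$.
- **(R3)** $s_a^*s_b=\delta_{a,b}\,p_{r(a)}$.
- **(R4)** $p_A=\sum_{a\in\Delta_A}s_ap_{r(A,a)}s_a^*$ for regular $A$.

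Given (R2), relation (R4) is equivalent to $p_A=\sum_{a\in\Delta_A}p_As_as_a^*$.

Call $\mathsf E$ *regular* if $E$ has no sinks or sources and $\Delta_A$ is finite for all $A\in\mathcal B$. Let $\mathcal E=\mathcal E(E,\mathcal L)$ be the ring generated by the sets $r(\beta)$. If $(E,\mathcal L,\mathcal B)$ is a regular labeled space for some $\mathcal B$, then so is $(E,\mathcal L,\mathcal E)$. We then call $(E,\mathcal L)$ a *regular labeled graph* and put $C^*(E,\mathcal L)=C^*(E,\mathcal L,\mathcal E)$. This algebra is generated by the $s_a$, since $p_{r(\beta)}=s_\beta^*s_\beta$.

The weakly left-resolving, set-finite labeled graphs of [BPW] are regular, and our notation agrees with theirs by [BPW, Theorem 2.11]. We do not assume row-finiteness.

An action of $G$ on $(E,\mathcal L)$ consists of actions on $E$ and $\mathcal A$ for which $\mathcal L$ is equivariant. An action on a labeled space must also preserve $\mathcal B$. In crossed products we have $u_gs_au_g^*=s_{ga}$ and $u_gp_Au_g^*=p_{gA}$. We write $q$ for the quotient map onto the labeled graph of orbits $(E/G,\mathcal L/G)$.

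### 1.2 Previous results

Kumjian and Pask [KP] proved that $C^*(E)\rtimes G\cong C^*(E/G)\otimes\mathcal K(\ell^2G)$ for free actions on locally finite directed graphs.

Bates, Pask and Willis considered actions on labeled graphs that are free on both $E^0$ and $\mathcal A$. A *fundamental domain* is a transversal $\Omega$ for $E^0/G$ such that the edges entering $\Omega$ carry at most one label from each orbit, and the same holds for the edges leaving $\Omega$. If one exists, the labeled graph is a label consistent skew product [BPW, Theorem 7.3], and [BPW, Corollary 7.4] gives
$$C^*(E,\mathcal L)\rtimes_rG\cong C^*(E/G,\mathcal L/G)\otimes\mathcal K(\ell^2G).\tag{1}$$
To our knowledge this has remained the best result for labeled graphs.

There are two closely related results.

- Deaconu, Kumjian and Quigg [DKQ, Theorem 5.6] proved that $C^*(E)\rtimes_rG$ is Morita equivalent to $C^*(E/G)$ for free and proper actions on topological graphs. Labeled spaces are related to topological graphs through the Stone space of $\mathcal B$ [COP]. However, a free action on a labeled graph can be trivial on that space, as in Example 5.2.
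- Deaconu [D] proved that the crossed product of the algebra of a locally finite directed graph by *any* finite group of graph automorphisms is Morita equivalent to a graph algebra.

### 1.3 New results

The *two-block graph* $(\hat E,\hat{\mathcal L})$ has vertex set $E^1$. Each path $ef$ of length two gives an edge from $e$ to $f$, labeled $\mathcal L(e)\mathcal L(f)$. This is the dual labeled graph of Bates and Pask [BP]. Our starting observation is that one should form it before taking the quotient.

**Theorem A.** *Let $G$ act on a regular labeled graph $(E,\mathcal L)$, freely on $\mathcal A$. Then $(\hat E/G,\hat{\mathcal L}/G)$ is regular, and*
$$C^*(E,\mathcal L)\rtimes G=C^*(E,\mathcal L)\rtimes_rG\cong C^*(\hat E/G,\hat{\mathcal L}/G)\otimes\mathcal K(\ell^2G).$$
*Moreover, $(\hat E,\hat{\mathcal L})$ is equivariantly isomorphic to a skew product $(\hat E/G\times_cG,(\hat{\mathcal L}/G)_{\mathbf 1})$ in which $c$ depends only on labels.*

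Neither a fundamental domain nor freeness on vertices is required.

To compare this with (1), let $t_{G(ab)}$ be the generators of $D=C^*(\hat E/G,\hat{\mathcal L}/G)$, and put
$$T_{Ga}=\sum_{b\in\Delta_{r(a)}}t_{G(ab)}.$$
For free actions on directed graphs, $s_{Ga}\mapsto T_{Ga}$ is the usual isomorphism between the algebras of a graph and its dual. Consider the following conditions.

- **(W)** No vertex of $E$ receives two distinct labels from the same orbit.
- **(M)** For each two-letter word $ab$ there is $n\ge1$ such that $r(q(r(ab)),\omega)\in\mathcal E(E/G,\mathcal L/G)$ for all words $\omega$ of length $n$ in $E/G$.

**Theorem B.** *Under the hypotheses of Theorem A:*

1. *The $T_{Ga}$ are all partial isometries if and only if* (W) *holds. In that case $(E/G,\mathcal L/G,q(\mathcal E))$ is a regular labeled space, and its algebra is isomorphic to $D$ by a map sending $s_{Ga}$ to $T_{Ga}$.*
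2. *Conditions* (W) *and* (M) *both hold if and only if $(E/G,\mathcal L/G)$ is regular and $s_{Ga}\mapsto T_{Ga}$ defines an isomorphism $C^*(E/G,\mathcal L/G)\to D$. In particular, they imply* (1).
3. *The existence of a fundamental domain implies* (W) *and* (M), *but not conversely.*

Formula (1) can fail even up to Morita equivalence, as Examples 5.2 and 5.3 show.

For an arbitrary labeled space, let the *singular space* $Z$ be the Stone space of $\mathcal B/\mathcal B_{\rm reg}$. It is empty when the labeled space is regular.

**Theorem C.** *Let $G$ act on an arbitrary labeled space $\mathsf E$, freely on $\mathcal A$, and freely and properly on $Z$. Then $C^*(\mathsf E)\rtimes G=C^*(\mathsf E)\rtimes_rG$, and this algebra is Morita equivalent to the algebra of the labeled space constructed in Section 3.*

**Theorem D.** *Let $G$ act faithfully on a set $\mathcal A$ with finite stabilizers, and suppose the action is not free. Then there is a row-finite, left-resolving, regular labeled graph $(E,\mathcal L)$ over an invariant subset of $\mathcal A$, with a compatible action that is free on $E^0$ and $E^1$, such that neither $C^*(E,\mathcal L)\rtimes G$ nor $C^*(E,\mathcal L)\rtimes_rG$ is Morita equivalent to the algebra of any labeled space.*

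Thus, among faithful $G$-alphabets with finite stabilizers, the free ones are exactly those for which crossed products of regular labeled graphs always stay in the class up to Morita equivalence. In particular, the theorem of [D] does not extend to labeled graphs, for any nontrivial finite group.

## 2. Three lemmas

We use the following results of [BCP, Sections 2 and 3].

- $C^*(\mathsf E)$ is nuclear, and $p_A\ne0$ whenever $A\neq\emptyset$.
- The elements $s_\alpha p_As_\beta^*$ span a dense subspace. Here empty words are allowed, with $s_\emptyset=1$.
- *Gauge-invariant uniqueness.* The gauge action of $\mathbb T$ fixes each $p_A$ and sends $s_a$ to $zs_a$. A homomorphism is injective if it intertwines the gauge action with a circle action on its target and is nonzero on every $p_A$ with $A\ne\emptyset$.

The first lemma is a version of the dual graph theorem of [BP]. For $B\in\mathcal B$ with $B\subseteq r(a)$, put
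$$[a,B]=\{e\in E^1:\mathcal L(e)=a,\ r(e)\in B\}.$$
Let $\hat{\mathcal B}$ consist of the finite unions of these sets.

**Lemma 2.1.** *If $\mathsf E$ is regular, then $\hat{\mathsf E}=(\hat E,\hat{\mathcal L},\hat{\mathcal B})$ is a regular labeled space. There is an isomorphism $C^*(\hat{\mathsf E})\to C^*(\mathsf E)$ sending the generators to*
$$S_{ab}=s_as_bs_b^*,\qquad P_{[a,B]}=s_ap_Bs_a^*.$$
*It is equivariant for any action on $\mathsf E$, and $s_a=\sum_{b\in\Delta_{r(a)}}S_{ab}$.*

*Proof.* Let $f$ be an edge labeled $b$, and let $B\in\mathcal B$. We claim that $s(f)\in B$ if and only if $r(f)\in r(B,b)$. One direction is immediate. If $s(f)\notin B$, then, as there are no sources, $s(f)\in r(c)\setminus B$ for some $c$. Hence $r(f)\in r(r(c)\setminus B,b)$, which is disjoint from $r(B,b)$.

It follows that $r([a,B],ab)=[b,r(B,b)]$, while $r([c,B],ab)=\emptyset$ for $c\neq a$. The ring $\hat{\mathcal B}$ is the direct sum over $a$ of the rings $\{B\in\mathcal B:B\subseteq r(a)\}$. Thus $\hat{\mathsf E}$ is a regular labeled space, and $P$ extends additively to a family satisfying (R1). The remaining relations follow from $s_c^*s_a=0$ for $c\ne a$ and from
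$$P_{[a,B]}S_{ab}=s_as_bp_{r(B,b)}s_b^*=S_{ab}P_{[b,r(B,b)]},$$
$$S_{ab}^*S_{cd}=\delta_{a,c}\delta_{b,d}P_{[b,r(ab)]},$$
$$\sum_{b\in\Delta_B}S_{ab}P_{[b,r(B,b)]}S_{ab}^*=s_ap_Bs_a^*.$$

The resulting homomorphism is injective by gauge-invariant uniqueness. By (R4) we have $s_a=\sum_{b\in\Delta_{r(a)}}S_{ab}$ and $p_A=\sum_{b\in\Delta_A}P_{[b,r(A,b)]}$, so it is onto. Equivariance is clear on generators. ∎

**Lemma 2.2.** *Let $(F,\mathcal M,\mathcal C)$ and $(F,m\circ\mathcal M,\mathcal C)$ be regular labeled spaces. Suppose that each fiber of $m$ is finite and consists of labels with pairwise disjoint ranges. Then $p_A\mapsto p_A$ and $s_y\mapsto\sum_{m(x)=y}s_x$ define an isomorphism $C^*(F,m\circ\mathcal M,\mathcal C)\to C^*(F,\mathcal M,\mathcal C)$.*

*Proof.* Put $S_y=\sum_{m(x)=y}s_x$. Disjointness of the ranges gives (R3). It also gives $r(A,y)\cap r(x)=r(A,x)$ when $m(x)=y$, which implies (R2). Finally it gives $S_yS_y^*=\sum_{m(x)=y}s_xs_x^*$, which implies (R4). The map is injective by gauge-invariant uniqueness. It is onto because $s_x=S_{m(x)}p_{r(x)}$. ∎

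**Lemma 2.3.** *Let $(F,\mathcal M,\mathcal C_0)$ and $(F,\mathcal M,\mathcal C)$ be regular labeled spaces with $\mathcal C_0\subseteq\mathcal C$. The natural map between their algebras is injective. For $A\in\mathcal C$, its image contains $p_A$ if and only if there is $n\ge1$ with $r(A,\omega)\in\mathcal C_0$ for all words $\omega$ of length $n$.*

*Proof.* Injectivity follows from gauge-invariant uniqueness. The condition is sufficient because iterating (R4) gives the finite sum $p_A=\sum_{|\omega|=n}s_\omega p_{r(A,\omega)}s_\omega^*$.

Conversely, suppose $p_A$ is in the image. Choose a linear combination $y$ of elements $s_\alpha p_Bs_\beta^*$, with $B\in\mathcal C_0$, such that $\|p_A-y\|<1/2$. After averaging over the gauge action and applying (R4), we may assume that all the words in $y$ have the same length $n\geq1$.

Let $|\omega|=n$. Then $s_\omega^*ys_\omega$ lies in $\operatorname{span}\{p_B:B\in\mathcal C_0\}$, at distance less than $1/2$ from $p_{r(A,\omega)}$. The map $p_B\mapsto1_B$ identifies $\operatorname{span}\{p_B:B\in\mathcal C\}$ isometrically with a space of functions on $F^0$. If $f$ corresponds to $s_\omega^*ys_\omega$, then $r(A,\omega)=\{|f|>1/2\}\in\mathcal C_0$. ∎

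## 3. The general construction and Theorem C

Let $G$ act on a labeled space $\mathsf E$, freely on $\mathcal A$. Suppose $(A_i)_{i\in I}$ is a countable family in $\mathcal B$ with the following properties.

- **(T1)** Every member of $\mathcal B$ is covered by finitely many sets $gA_i$.
- **(T2)** $A_i\cap gA_j$ is regular unless $g=1$ and $i=j$.

For one letter $a$ in each orbit, use (T1) to choose a partition
$$r(a)=\bigsqcup_{(g,j)\in G\times I}C(a,g,j),\qquad C(a,g,j)\in\mathcal B,\quad C(a,g,j)\subseteq gA_j,$$
with finitely many nonempty cells. Extend to all letters by $C(ha,hg,j)=hC(a,g,j)$. This is well defined because the action on $\mathcal A$ is free.

Define a labeled graph $(F,\mathcal M)$ by
$$F^0=\{(i,v):v\in A_i\},\qquad F^1=\{(i,e):s(e)\in A_i\}.$$
If $\mathcal L(e)=a$ and $r(e)\in C(a,g,j)$, put
$$s(i,e)=(i,s(e)),\qquad r(i,e)=(j,g^{-1}r(e)),\qquad \mathcal M(i,e)=(i,a,g,j).$$
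Let $\mathcal C$ consist of the finite unions of sets $\{i\}\times B$ with $B\in\mathcal B$ and $B\subseteq A_i$. For $x=(i,a,g,j)$ we have
$$r(\{i\}\times B,x)=\{j\}\times g^{-1}\big(r(B,a)\cap C(a,g,j)\big),\tag{2}$$
and $r(\{k\}\times B,x)=\emptyset$ for $k\ne i$. Hence $\mathsf F=(F,\mathcal M,\mathcal C)$ is a labeled space.

The map $\Delta_{\{i\}\times B}\to\Delta_B$ sending $(i,a,g,j)$ to $a$ is onto and finite-to-one. So $\{i\}\times B$ is regular exactly when $B$ is.

Let $\mathfrak X$ be either the full or the reduced crossed product of $C^*(\mathsf E)$. Write $\theta_{ij}$ for matrix units, and let $\Pi=\sum_ip_{A_i}\otimes\theta_{ii}$, a multiplier of $\mathfrak X\otimes\mathcal K(\ell^2I)$.

**Proposition 3.1.** *The projection $\Pi$ is full. There is an isomorphism*
$$C^*(\mathsf F)\longrightarrow\Pi\big(\mathfrak X\otimes\mathcal K(\ell^2I)\big)\Pi$$
*sending the generators to*
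$$Q_{\{i\}\times B}=p_B\otimes\theta_{ii},\qquad V_{(i,a,g,j)}=p_{A_i}s_ap_{C(a,g,j)}u_g\otimes\theta_{ij}.$$
*Consequently, the full and reduced crossed products coincide.*

*Proof.* **Relations.** The formula for $V_x$ makes sense for every quadruple $x$, and gives $0$ when $x$ is not a label. Extend $Q$ additively, so that (R1) holds. For $x=(i,a,g,j)$ and $B\subseteq A_i$, equation (2) gives
$$Q_{\{i\}\times B}V_x=s_ap_{r(B,a)\cap C(a,g,j)}u_g\otimes\theta_{ij}=V_xQ_{r(\{i\}\times B,x)},$$
which proves (R2).

The product $V_{(i,a,g,j)}^*V_{(i',a',g',j')}$ vanishes unless $i=i'$, $a=a'$ and the two cells meet. In that case the quadruples are equal. Also $V_x^*V_x=Q_{r(x)}$ by (2). This proves (R3).

Equivariance of the cells gives
$$V_{(i,a,g,j)}V_{(k,h^{-1}a,h^{-1}g,j)}^*=p_{A_i}s_ap_{C(a,g,j)}s_a^*p_{hA_k}u_h\otimes\theta_{ik}.$$
Hence, for every regular $B\subseteq A_i\cap hA_k$, relation (R4) in $C^*(\mathsf E)$ yields
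$$p_Bu_h\otimes\theta_{ik}=\sum_{a\in\Delta_B}\sum_{(g,j)}Q_{\{i\}\times B}\,V_{(i,a,g,j)}V_{(k,h^{-1}a,h^{-1}g,j)}^*.\tag{3}$$
Taking $h=1$ and $k=i$ proves (R4) for $\mathsf F$.

We obtain a homomorphism into the corner. The gauge action of $C^*(\mathsf E)$ commutes with $G$, so it extends to $\mathfrak X$, fixing each $u_g$. Gauge-invariant uniqueness now shows that the homomorphism is injective. Let $N$ be its image.

**Surjectivity.** Define
$$\mathcal N=\{y\in\mathfrak X:\ p_{A_i}u_fyu_hp_{A_k}\otimes\theta_{ik}\in N\text{ for all }i,k\in I\text{ and }f,h\in G\}.$$
This is a closed self-adjoint subspace, invariant under left and right multiplication by the $u_g$. It suffices to show that $\mathcal N=\mathfrak X$.

For $A\in\mathcal B$ we have $p_{A_i}u_fp_Au_hp_{A_k}=p_Bu_{fh}$, where $B=A_i\cap fA\cap fhA_k$. If $fh=1$ and $i=k$, then $p_Bu_{fh}\otimes\theta_{ik}=Q_{\{i\}\times B}$. Otherwise $B$ is regular by (T2), and (3) applies. Thus $p_A\in\mathcal N$.

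Since $C(a,g,j)\subseteq gA_j$, every $z\in\mathfrak X$ satisfies
$$p_{A_i}s_az\otimes\theta_{ik}=\sum_{(g,j)}V_{(i,a,g,j)}\,(p_{A_j}u_g^*z\otimes\theta_{jk}).$$
Take $a=fb$ and $z=u_fyu_hp_{A_k}$. This shows that $s_by\in\mathcal N$ whenever $y\in\mathcal N$. Taking adjoints, also $ys_b^*\in\mathcal N$. So $\mathcal N$ contains every $s_\alpha p_As_\beta^*u_g$, and equals $\mathfrak X$.

**Fullness.** The ideal of $\mathfrak X$ generated by the $p_{A_i}$ contains each $p_{gA_i}$. By (T1) it contains each $p_A$, so it is $\mathfrak X$. Hence $\Pi$ is full.

The argument applies to both crossed products. After tensoring with $\mathcal K(\ell^2I)$, the canonical surjection between them is therefore injective on a full corner. So it is injective. ∎

**Proof of Theorem C.** The action on $Z$ is free and proper, so $Z$ is covered by compact open sets $U_1,U_2,\dots$, each disjoint from its nontrivial translates. By properness,
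$$U_n'=U_n\setminus G(U_1\cup\dots\cup U_{n-1})$$
is compact and open. The sets $gU_n'$ partition $Z$.

Lift each $U_n'$ to a member of $\mathcal B$, and let $(A_i)$ consist of these lifts together with all regular sets. Then (T2) holds. By compactness, each $A\in\mathcal B$ is covered, up to a regular set, by finitely many translates of the lifts. This gives (T1). Now apply Proposition 3.1. ∎

**Example 3.2.** Theorem C covers actions that are not proper. Let $\mathbb Z$ act by translation on the graph with vertex set $\mathbb Z$ and one loop labeled $n$ at each $n$. Let $\mathcal B$ be generated by the finite sets and the translates of the set $\Sigma$ of squares.

The regular sets are the finite sets, and distinct translates of $\Sigma$ have finite intersection. So $Z\cong\mathbb Z$ with the translation action, and Theorem C applies. But $0\in\Sigma+n$ for infinitely many $n$, so the action on the Stone space of $\mathcal B$ is not proper.

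## 4. Proof of Theorem A

Choose a transversal $I\subseteq\mathcal A$ for the orbits, and define $\kappa:\mathcal A\to G$ by $a\in\kappa(a)I$. Then $\kappa(ga)=g\kappa(a)$.

Let $\mathsf E=(E,\mathcal L,\mathcal E)$, and identify $C^*(\hat{\mathsf E})$ with $C^*(E,\mathcal L)$ by Lemma 2.1. Apply Section 3 to $\hat{\mathsf E}$ with $A_i=[i,r(i)]=\mathcal L^{-1}(i)$ for $i\in I$. The translates of these sets are the pairwise disjoint sets $\mathcal L^{-1}(a)$, so (T1) and (T2) hold. Take $C(ab,g,j)=[b,r(ab)]$ if $b=gj$, and let all other cells be empty.

The vertices, edges and labels of $F$ then correspond to the edges, two-edge paths and two-letter words of $E$ whose first letter is in $I$. These are transversals for the respective orbits. Passing to orbits therefore identifies $\mathsf F$ with
$$(\hat E/G,\hat{\mathcal L}/G,q(\hat{\mathcal E})).$$
This labeled space is regular because $\hat{\mathsf E}$ is.

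The projections $p_{A_i}=s_is_i^*$ are mutually orthogonal. By (R3) and (R4), $\sum_{a\in\mathcal A}s_as_a^*$ converges strictly to $1$. So $P=\sum_{i\in I}s_is_i^*$ is a multiplier projection of $\mathfrak X$, and $\sum_gu_gPu_g^*=1$. The map $x\otimes\theta_{ij}\mapsto x$ identifies the corner in Proposition 3.1 with $P\mathfrak XP$. We obtain an identification $C^*(\mathsf F)=P\mathfrak XP$ under which
$$t_{G(ab)}=u_{\kappa(a)}^*\,s_as_bs_b^*\,u_{\kappa(b)}.$$

The elements $u_gPu_h^*$ are matrix units whose diagonal sums strictly to $1$. Hence, as in Landstad duality,
$$\Theta:P\mathfrak XP\otimes\mathcal K(\ell^2G)\to\mathfrak X,\qquad x\otimes\theta_{gh}\mapsto u_gxu_h^*,$$
is an isomorphism.

By Lemma 2.3, $D=C^*(\hat E/G,\hat{\mathcal L}/G)$ is the subalgebra of $C^*(\mathsf F)$ generated by the $t_{G(ab)}$. The algebra $\Theta(D\otimes\mathcal K(\ell^2G))$ contains every $s_as_bs_b^*u_g$. Summing over $b$, it contains every $s_au_g$. These elements generate $\mathfrak X$, because the $s_a$ generate $C^*(E,\mathcal L)$. Therefore
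$$D=P\mathfrak XP=C^*(\hat E/G,\hat{\mathcal L}/G,q(\hat{\mathcal E})),\tag{4}$$
and $\Theta$ is the required isomorphism. The full and reduced crossed products agree by Proposition 3.1.

For the last assertion, recall from [BPW, Definition 4.1] that the edge $(x,g)$ of the skew product runs from $(s(x),g)$ to $(r(x),gc(x))$. Its label is $((\hat{\mathcal L}/G)(x),g)$. Put
$$c(G(ef))=\kappa(\mathcal L(e))^{-1}\kappa(\mathcal L(f)).$$
This depends only on the label of $G(ef)$. The maps
$$e\mapsto(Ge,\kappa(\mathcal L(e))),\qquad ef\mapsto(G(ef),\kappa(\mathcal L(e))),\qquad ab\mapsto(G(ab),\kappa(a))$$
are equivariant bijections preserving sources, ranges and labels. ∎

## 5. Proof of Theorem B

Condition (W) says that $r(a)\cap g\,r(a)=\emptyset$ for all $a$ and all $g\ne1$.

**Part 1.** We have $T_{Ga}^*T_{Ga}=\sum_{b\in\Delta_{r(a)}}p_{r(G(ab))}$. So $T_{Ga}$ is a partial isometry exactly when the sets
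$$r(G(ab))=q\{f\in E^1:\mathcal L(f)=b,\ s(f)\in r(a)\},\qquad b\in\Delta_{r(a)},\tag{5}$$
are pairwise disjoint. Two of them meet exactly when there are an edge $f$ and $g\ne1$ with both $s(f)$ and $gs(f)$ in $r(a)$. As there are no sinks, this proves the first assertion.

Assume (W). We check that $\bar{\mathsf E}=(E/G,\mathcal L/G,q(\mathcal E))$ is a regular labeled space.

Let $A,B\in\mathcal E$. If $A\cap gB\ne\emptyset$, then $\Delta_A\cap g\Delta_B\ne\emptyset$, which happens for only finitely many $g$. Hence $A\cap GB\in\mathcal E$. The identities
$$q(A)\cap q(B)=q(A\cap GB),\qquad q(A)\setminus q(B)=q(A\setminus GB)$$
show that $q(\mathcal E)$ is a ring.

Next, $r(Ga)=q(r(a))$ and $r(q(A),Ga)=q(r(GA,a))$. The set $r(GA,a)=\bigcup_gr(gA,a)$ lies in $\mathcal E$, since only the finitely many $g$ with $g^{-1}a\in\Delta_A$ contribute. Moreover,
$$r(GA\cap GB,a)=\bigcup_{g,h}r(gA\cap hB,a)=r(GA,a)\cap r(GB,a).$$
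By (W), $q$ is injective on $r(a)$, so relative ranges in the quotient preserve intersections. Finally, $\Delta_{q(A)}$ is the image of $\Delta_A$, and $E/G$ has no sinks or sources. Thus $\bar{\mathsf E}$ is regular.

We now compare the two-block space of $\bar{\mathsf E}$ with the labeled space in (4).

- Since $E$ has no sources, (W) implies that $G$ acts freely on $E^0$. Hence $\widehat{E/G}=\hat E/G$ as directed graphs.
- Every member of $q(\mathcal E)$ contained in $r(Ga)$ has the form $q(B)$ with $B\in\mathcal E$ and $B\subseteq r(a)$. By (W), $[Ga,q(B)]=q([a,B])$. So the two rings coincide.
- The labelings differ by the map $G(ab)\mapsto(Ga)(Gb)$. Its fibers are the finite sets $\{G(ab'):b'\in Gb\cap\Delta_{r(a)}\}$. The labels in a fiber have disjoint ranges, because the sets (5) are disjoint.

Lemmas 2.1 and 2.2 therefore give an isomorphism $\Psi:C^*(\bar{\mathsf E})\to D$ with
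$$\Psi(s_{Ga})=T_{Ga},\qquad \Psi\big(s_{Gb}\,p_{q(r(ab))}\,s_{Gb}^*\big)=p_{r(G(ab))}.\tag{6}$$

**Part 2.** By Part 1, both sides of the equivalence imply (W), so assume (W). Then $(E/G,\mathcal L/G)$ is regular. By Lemma 2.3, its algebra is the subalgebra $D_0\subseteq C^*(\bar{\mathsf E})$ generated by the $s_{Ga}$. The map in question is $\Psi|_{D_0}$. The same lemma shows that (M) holds exactly when every $p_{q(r(ab))}$ lies in $D_0$.

If $\Psi|_{D_0}$ is onto, then $D_0=C^*(\bar{\mathsf E})$, and (M) follows. Conversely, assume (M). By (6), $\Psi(D_0)$ contains each product $T_{Ga}p_{r(G(ab))}$. This product equals $t_{G(ab)}$, since the sets (5) are disjoint. Hence $\Psi(D_0)=D$.

**Part 3.** Let $\Omega$ be a fundamental domain. If $r(a)$ meets both $h\Omega$ and $k\Omega$, then $h^{-1}a$ and $k^{-1}a$ both label edges entering $\Omega$, so $h=k$. Thus $r(a)$ lies in a single translate of $\Omega$, which gives (W).

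If $ab$ and $a(gb)$ are both words, then $b$ and $gb$ label edges leaving that translate. Therefore
$$ab\text{ and }a(gb)\text{ are both words}\ \Longrightarrow\ g=1.\tag{7}$$
It follows that $q(r(ab))=r((Ga)(Gb))$, which gives (M). The next example shows that the converse fails. ∎

**Example 5.1 (formula (1) without a fundamental domain).** Let $(F,\mathcal M)$ be a finite regular labeled graph with $\mathcal E(F,\mathcal M)=2^{F^0}$. Suppose it is left-resolving, meaning that the edges entering any one vertex have distinct labels. For arbitrary $c,d:F^1\to G$, the skew product $(F\times_cG,\mathcal M_d)$ of [BPW] is regular and satisfies (W) and (M). So (1) holds for it.

For instance, take a loop labeled $x$ at $v$, and edges $f:v\to w$ and $f':w\to v$ labeled $y$. Choose $d=\mathbf 1$, $c(f)=1$ and $c(f')=h\ne1$. Both $(y,1)(y,1)$ and $(y,1)(y,h)$ are words. By (7), there is no fundamental domain.

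**Example 5.2 (failure of (W)).** Let $|G|=n$ with $2\le n<\infty$. Take $E^0=G$, with one edge from $g$ to $h$, labeled $g$, for every pair $g,h$. Left translation is free on vertices and labels, and $\mathcal E=\{\emptyset,G\}$.

The quotient $E/G$ has one vertex and one label, so its algebra is $C(\mathbb T)$. The graph $\hat E/G$ has $n$ labels, each with the whole vertex set as its range, so $D=\mathcal O_n$. The crossed product is $M_n(\mathcal O_n)$, whereas (1) would give $M_n(C(\mathbb T))$.

For nonamenable $G$, the same graph shows that the hypothesis on $Z$ in Theorem C cannot be dropped. Now $Z$ is a point and the algebra is $\mathcal O_\infty$. Its Fock vacuum state is $G$-invariant, so there is a conditional expectation $\mathcal O_\infty\rtimes_rG\to C_r^*(G)$. The reduced crossed product is thus not nuclear, and is not Morita equivalent to a labeled space algebra.

**Example 5.3 (failure of (M) alone).** Let $E$ be the disjoint union of a loop labeled $x$, a loop labeled $y$, and a two-cycle labeled $x,y$. Let $G=\mathbb Z/2$ exchange the letters, exchange the loops and rotate the cycle. The action is free and (W) holds.

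The quotient $E/G$ consists of two disjoint loops with the same label, so its algebra is $C(\mathbb T)$. In $\hat E/G$ the two loops have the distinct labels $G(xx)$ and $G(xy)$, so $D=C(\mathbb T)^2$. Again (1) fails, even up to Morita equivalence.

## 6. An obstruction, and the proof of Theorem D

We use the Rieffel correspondence for ideals, quotients and spectra [RW, Chapter 3], together with the following fact.

> **(∗)** If $R$ is Morita equivalent to a unital algebra $B$ and $p\in R$ is a projection, then $pRp$ is isomorphic to a corner of some $M_k(B)$.

Indeed, let $X$ be an imprimitivity bimodule. The Hilbert $B$-module $pX$ has compact identity operator, so it is finitely generated and projective, and $pRp\cong\mathcal K(pX)$.

**Proposition 6.1.** *Let $R$ be a quotient of the C\*-algebra of a labeled space. Suppose that $R$ has no infinite projections, and has an essential ideal $J\cong\mathcal K(\mathcal H)$ such that $R/J$ is Morita equivalent to $C(\mathbb T)^m$. Then $m\le1$.*

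*Proof.* Suppose $m\ge2$. We write $s_a,p_A$ for the images of the generators.

**Step 1: a dynamical system.** We recall the usual dynamics on the diagonal. By (R1)–(R3), the projections $s_\alpha p_As_\alpha^*$ span a commutative \*-algebra. Its closure is $C_0(Y)$, where $Y$ has a basis of compact open sets. This subalgebra contains $s_as_a^*$ and $s_a^*s_a$, generates $R$ as an ideal, and is invariant under $f\mapsto s_afs_a^*$ and $f\mapsto s_a^*fs_a$.

Write $s_as_a^*=1_{Y_a}$. The sets $Y_a$ are pairwise disjoint. Conjugation by $s_a$ induces a homeomorphism from $Y_a$ onto the support of $s_a^*s_a$. Together these maps form a local homeomorphism $\sigma:\bigsqcup_aY_a\to Y$.

For a word $\alpha$ of length $n$, put
$$Y_\alpha=\{y:\sigma^{k-1}y\in Y_{\alpha_k}\text{ for }1\le k\le n\},$$
and put $Y_\emptyset=Y$. Then $\sigma^n$ is injective on $Y_\alpha$. Induction gives $s_\alpha s_\alpha^*=1_{Y_\alpha}$ and, for compact open $U$,
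$$s_\alpha^*1_Us_\alpha=1_{\sigma^n(U\cap Y_\alpha)},\qquad 1_Us_\alpha=s_\alpha1_{\sigma^n(U\cap Y_\alpha)}.\tag{8}$$
In particular, $1_U$ and $1_{\sigma^nU}$ are Murray–von Neumann equivalent when $U\subseteq Y_\alpha$.

Write $y\sim z$ if $\sigma^iy=\sigma^jz$ for some $i,j\ge0$, and call the equivalence classes *orbits*. An orbit contains at most one periodic cycle.

Let $y,z$ be isolated points. By (8), $1_yR1_z$ is the closed span of the elements
$$s_\alpha1_ws_\beta^*,\qquad y\in Y_\alpha,\quad z\in Y_\beta,\quad w=\sigma^{|\alpha|}y=\sigma^{|\beta|}z.\tag{9}$$
Thus $1_y$ and $1_z$ are equivalent if $y\sim z$, and $1_yR1_z=0$ otherwise.

Write $C_0(Y)\cap J=C_0(Y_0)$ and $Y_1=Y\setminus Y_0$. Since $J$ is an ideal, both sets are unions of orbits. Applying the construction above to $R/J$ gives $Y_1$ with the restriction of $\sigma$.

A projection in $J$ cannot be split into arbitrarily many nonzero orthogonal projections. By (∗), neither can a projection in $R/J$. Hence $Y_0$ and $Y_1$ are each discrete in their relative topologies. As $Y_0$ is open, its points are isolated in $Y$.

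**Step 2: $Y_1$ consists of $m$ orbits, each containing a periodic point.** Apply (9) in $R/J$. It shows that $R/J$ is a direct sum of ideals $I_O$ indexed by the orbits $O\subseteq Y_1$, and that $1_y(R/J)1_y$ is a full corner of $I_O$ for each $y\in O$.

If $O$ has no periodic point, then (9) with $z=y$ forces $\alpha=\beta$. The corner is then $\mathbb C$.

Otherwise, choose $y\in O$ periodic, of least period $n$, and let $y\in Y_\mu$ with $|\mu|=n$. In (9) with $z=y$ we then have $\alpha=\mu^k\nu$ and $\beta=\mu^l\nu$ for a prefix $\nu$ of $\mu$. So the corner is generated by its unitary $s_\mu1_y$, and the spectrum of $I_O$ embeds in $\mathbb T$.

On the other hand, the spectrum of $I_O$ is a nonempty clopen subset of a disjoint union of $m$ circles. This excludes the first case. In the second case it must be exactly one circle. The claim follows.

**Step 3: $Y_0$ is one orbit, and no point of $Y_1$ is isolated in $Y$.** The algebra $R$ is prime, since it has an essential simple ideal. By (9), all isolated points of $Y$ lie in one orbit. If $Y_0$ were empty, then $Y=Y_1$ would be discrete with $m\geq2$ orbits, a contradiction. So $Y_0$ is nonempty, and it is the orbit of all isolated points.

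**Step 4: for each $y\in Y_1$ of period $n$, there is $z\in Y_0$ with $\sigma^{nk}z\to y$ as $k\to\infty$.** Let $y\in Y_\mu$ with $|\mu|=n$. Choose a compact open $U\subseteq Y_\mu$ with $U\cap Y_1=\{y\}$. Since $Y_0$ contains only finitely many periodic points, we may remove them from $U$. By Step 3, $U$ is infinite.

Put $\tau=\sigma^n|_U$ and $V=\tau(U)$. Then $V\cap Y_1=\{y\}$. So $U\setminus V$ and $V\setminus U$ are compact subsets of $Y_0$, and are finite.

The projections $1_U$ and $1_V$ are equivalent, and so are all the $1_z$ with $z\in Y_0$. If $|U\setminus V|<|V\setminus U|$, then $1_V$ would be equivalent to a proper subprojection of itself. The opposite inequality is excluded in the same way. Hence
$$|U\setminus V|=|V\setminus U|.\tag{10}$$

Suppose that every point of $U\setminus\{y\}$ eventually leaves $U$ under iteration of $\tau$. Each point of $U\setminus V$ then starts a finite chain ending in $V\setminus U$. Since $\tau$ is injective, distinct starting points give distinct endpoints. By (10), every point of $V\setminus U$ is such an endpoint. By injectivity again, every point of $U\setminus\{y\}$ lies on one of these finitely many finite chains. This contradicts the fact that $U$ is infinite.

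So some $z\in U\cap Y_0$ has all its iterates $\tau^kz$ in $U$. They are distinct, because $U\cap Y_0$ contains no periodic point. They converge to $y$, the only nonisolated point of the compact set $U$.

**Step 5: contradiction.** By Step 2, there are periodic points $y\not\sim y'$ in $Y_1$. By Step 4, there are $z,z'\in Y_0$ and $N\geq1$ with $\sigma^{Nk}z\to y$ and $\sigma^{Nk}z'\to y'$. By Step 3, $\sigma^iz=\sigma^jz'$ for some $i,j$. Continuity gives
$$\sigma^iy=\lim_k\sigma^{i+Nk}z=\lim_k\sigma^{j+Nk}z'=\sigma^jy',$$
contrary to $y\not\sim y'$. ∎

**Proof of Theorem D.** The action is faithful but not free, so some group element fixes a letter $a$ and moves a letter $b$. Let $H$ be the stabilizer of $a$, and let $H_0\subsetneq H$ be the common stabilizer of $a$ and $b$.

*The graph.* Let $E^0=G\times\mathbb Z$. Put one edge from $(g,n)$ to $(g,n+1)$, labeled $gb$ if $n=0$ and $ga$ otherwise. Left translation is free on vertices and edges, and is compatible with the labeling.

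Each vertex emits and receives exactly one edge. Since stabilizers are finite, each letter occurs on only finitely many lines $\{g\}\times\mathbb Z$, and so has finitely many successors. Thus $(E,\mathcal L)$ is row-finite, left-resolving and regular.

Two consecutive equal labels on the line $\{g\}\times\mathbb Z$ must both be $ga$. Consequently
$$r(aab)=H_0\times\{1\}.\tag{11}$$

*A representation.* On $\ell^2(E^0)$, let $p_A$ act as multiplication by $1_A$. Let $s_c$ send $\delta_{r(e)}$ to $\delta_{s(e)}$ if $\mathcal L(e)=c$, and to $0$ otherwise. These operators satisfy (R1)–(R4). Together with left translation, they form the regular covariant representation induced from the representation of $C^*(E,\mathcal L)$ on $\ell^2(\{1\}\times\mathbb Z)$. They therefore represent $\mathfrak X$, which may be either crossed product.

Right translation by the finite group $H_0$ commutes with this representation. Restricting to its fixed vectors gives a representation $\pi$ of $\mathfrak X$ on $\ell^2(G/H_0)\otimes\ell^2\mathbb Z$.

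By (11), $\pi(p_{r(aab)})$ is the rank-one projection onto $\delta_{H_0}\otimes\delta_1$. Every basis vector is obtained from this one by applying the operators $\pi(s_c)$, their adjoints and translations. Hence $\pi(\mathfrak X)$ contains the compact operators $\mathcal K$.

*The image.* Let $\lambda_g$ be translation on $\ell^2(G/H_0)$, and let $\chi_c$ be the projection onto the span of $\{\delta_{gH_0}:ga=c\}$. Let $S$ be the bilateral shift $S\delta_{n+1}=\delta_n$. The operator $\pi(s_cu_g)$ differs from $\chi_c\lambda_g\otimes S$ by a finite-rank operator. Since the $s_cu_g$ generate $\mathfrak X$,
$$\pi(\mathfrak X)=\mathcal K+\overline{\operatorname{span}}\{\chi_c\lambda_g\otimes S^k:c\in Ga,\ g\in G,\ k\in\mathbb Z\}.$$
The projection $\chi_a\otimes1$ is full in this algebra, because its translates are all the $\chi_c\otimes1$ with $c\in Ga$. Its corner is
$$B=\mathcal K\big(\ell^2(H/H_0)\otimes\ell^2\mathbb Z\big)+\Lambda\otimes C^*(S),$$
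where $\Lambda$ is the finite-dimensional algebra generated by the permutation representation of $H$ on $\ell^2(H/H_0)$. That representation is nontrivial and contains the trivial representation. So $\Lambda$ has $m\ge2$ simple summands.

The operator $1\otimes S$ has no eigenvectors, so it commutes with no nonzero compact operator. Hence $\Lambda\otimes C^*(S)$ meets the compacts trivially. Thus $B$ has an essential ideal of compact operators, with quotient $\Lambda\otimes C(\mathbb T)$. This quotient is Morita equivalent to $C(\mathbb T)^m$.

Moreover, $B$ is stably finite. Write an isometry in $M_k(B)$ as $x+y$, with $x\in M_k(\Lambda\otimes C^*(S))$ and $y$ compact. Then $x$ is an isometry in a finite algebra, so it is unitary. Therefore $x+y$ has Fredholm index zero, and is itself unitary.

*Conclusion.* Suppose $\mathfrak X$ were Morita equivalent to a labeled space algebra. By the Rieffel correspondence, some quotient $R$ of that algebra would be Morita equivalent to $B$. It would have an essential ideal $J\cong\mathcal K(\mathcal H)$ with $R/J$ Morita equivalent to $C(\mathbb T)^m$. By (∗), it would have no infinite projections. Since $m\ge2$, this contradicts Proposition 6.1. ∎

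For $G=\mathbb Z/2$, the example consists of two bi-infinite lines labeled $\cdots aabaa\cdots$ and $\cdots aab'aa\cdots$. The group exchanges the two lines, fixes $a$, and exchanges $b$ and $b'$.
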